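# A Schur–Horn theorem for frames of translates in arbitrary shift-invariant spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benac, Massey and Stojanoff studied frames of translates with prescribed norms and spectra, for finitely many generators in a finitely generated shift-invariant space. We remove both finiteness assumptions. For every bounded positive shift-preserving operator $S$, we give necessary and sufficient conditions for a sequence to be the squared norms of the generators of a system with frame operator $S$. For Parseval frames the answer is majorization alone, but in general the set of norm sequences is not even convex. We also solve the optimal design problem explicitly in every shift-invariant space.

## 1. Setting and previous work

Let $X=[-\frac12,\frac12)^N$ with Lebesgue measure, and let $H=\ell^2(\mathbb Z^N)$. A bar over a function denotes its integral over $X$. As in [5], identify $f\in L^2(\mathbb R^N)$ with the field $f(x)=(\hat f(x+k))_k\in H$. A shift-invariant (SI) space $V$ becomes a measurable field of subspaces $V(x)$, of dimension $d(x)\le\infty$. A bounded shift-preserving (SP) operator becomes an essentially bounded measurable field $S(x)$.

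The integer translates of a countable family $F=(f_i)_{i\in I}$ form a Bessel sequence with frame operator $S$ exactly when $\sum_i f_i(x)\otimes f_i(x)=S(x)$ a.e. We then write $S_F=S$. Put
$$\mathcal N(S)=\{(\|f_i\|^2)_{i}: S_F=S\}.$$
Membership is unaffected by relabelling or by adding zero terms.

For a nonnegative family $\alpha$ and a nonincreasing sequence $\sigma$, write $\alpha\prec\sigma$ if $\sum\alpha_i=\sum\sigma_j\in[0,\infty]$ and any $k$ terms of $\alpha$ sum to at most $\sigma_1+\dots+\sigma_k$.

**Known results.** For finitely many generators in a finitely generated space:

- Benac, Massey and Stojanoff [1] proved that fibre norms $\alpha_i(x)$ and fibre eigenvalues $\lambda_j(x)$ can be realized if and only if $\alpha(x)\prec\lambda(x)$ a.e. They showed that each convex potential has a minimizer among families with prescribed $\|f_i\|$, and conjectured that one family minimizes all of them.
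- Benac, Massey, Ruiz and Stojanoff [2, 3] proved this conjecture and characterized the possible $\|f_i\|^2$ by majorization. In [4] they treated completions for finitely many finite-dimensional fibres.

For infinite-dimensional fibres, Bownik and Szyszkowski [8] constructed measurable projections with a pointwise prescribed diagonal.

The diagonals of a *single* self-adjoint operator are studied in [6, 7, 10, 11, 13]. There, Bownik and Jasper [6] reduced the problem to a "kernel problem" for certain compact and noncompact operators. They solved the compact case in [7].

**What is new.** The main result is Theorem B, which characterizes $\mathcal N(S)$ with no restriction on $S$ or on the number of generators. It includes the cases that correspond to the kernel problem. Corollary C and Theorem D solve the tight frame problem and the optimal design problem in every SI space. Theorem A extends the fine structure theorem of [1] by a short measurable selection argument.

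The excess $\delta$, decoupling, and majorization of $\mathbb Z$-indexed sequences are adapted from [6]. Applying one stochastic matrix to all fibres is an idea from [2].

## 2. Results

**Theorem A (fine structure).** *Let $S\ge0$ be SP, and let $\alpha_i:X\to[0,\infty)$, $i\in I$, be measurable. There is $F$ with $S_F=S$ and $\|f_i(x)\|^2=\alpha_i(x)$ a.e. if and only if, for a.e. $x$, there are $y_i\in H$ with $\sum y_i\otimes y_i=S(x)$ and $\|y_i\|^2=\alpha_i(x)$.*

*If $S(x)$ is compact with eigenvalues $\lambda_1(x)\ge\lambda_2(x)\ge\cdots$, this condition is $\alpha(x)\prec\lambda(x)$.*

### Notation for Theorem B

**Data of $S$.** Let $b_x$ be the essential norm of $S(x)$. Put
$$b=\int_X b_x\,dx,\qquad X_+=\{x:b_x>0\},\qquad z(x)=\dim\ker(S(x)-b_x).$$
Let $u_1(x)\ge u_2(x)\ge\cdots$ be the positive eigenvalues of the compact operator $(S(x)-b_x)_+$, padded with zeros. Put $\sigma_j=b+\bar u_j$, so that $\sigma_j\downarrow b$.

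A *list* for $S$ is a family of measurable functions $\lambda_i\ge0$ such that, for a.e. $x$, we have $S(x)=\sum_{\lambda_i(x)>0}\lambda_i(x)\,w_i\otimes w_i$ with orthonormal $w_i$.

**Data of $\alpha$.** Let $b>0$, and let $\alpha\prec\sigma$ have positive terms. Let $I_+,I_0,I_-$ be the sets where $\alpha_i>b$, $\alpha_i=b$, $\alpha_i<b$ respectively. Number $I_+$ as $1,2,\dots$ in nonincreasing order of $\alpha$. Put $a_j=\alpha_j-b$ on $I_+$, and $a_j=0$ for $j>|I_+|$. Define
$$\Delta_k=\sum_{j=1}^k(\bar u_j-a_j)\ge0,\qquad \delta=\liminf_k\Delta_k,\qquad K=\sum_{i\in I_-}\min(\alpha_i,b-\alpha_i).$$
If $\delta>0$, put
$$k_+=\max\{k\ge0:\Delta_k=0\},\qquad m_+(x)=\#\{j\le k_+:u_j(x)=0\}.$$
Here $k_+\le|I_+|$, since otherwise $\bar u_{k_+}=0$ and $\delta=0$.

**Additional data when $K<\infty$.** In this case $b$ is a cluster value of $\alpha$, and $0$ is the only other possible one. After adding zero terms if necessary, number $I_-$ as $\{j\in\mathbb Z:j\le n_-\}$, with $n_-\le\infty$, in nondecreasing order of $\alpha$. We regard this set as disjoint from $I_+$. Put $c_j=\alpha_j$ on $I_-$, and $c_j=b$ for $j>n_-$.

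A *lower list* is a nondecreasing sequence $(\ell_j)_{j\in\mathbb Z}$ of measurable functions, with $0\le\ell_j(x)\le b_x$, such that:

- its terms in $(0,b_x)$ list the spectral part of $S(x)$ in $(0,b_x)$;
- $\sum_{j\le0}\bar\ell_j+\sum_{j>0}(b-\bar\ell_j)<\infty$.

If a lower list exists, it is unique up to an $x$-dependent integer shift. Define
$$\Gamma_k=\sum_{j\le k}(c_j-\bar\ell_j),\qquad \gamma=\lim_{k\to\infty}\Gamma_k.$$
If all $\Gamma_k\ge0$ and $\gamma>0$, put
$$k_-=\sup\{k:\Gamma_k=0\}\ge-\infty,\qquad m_-(x)=\#\{j\le k_-:\ell_j(x)=b_x\}.$$
As before, $k_-\le n_-$.

Finally, we use two conditions on a list $\lambda$.

**(U)** $\lambda_i(x)\ge b_x$ on $I_+$, and $\lambda_i(x)=b_x$ on $I_0$. Moreover $\sum_{j\le k}(\bar\lambda_j-\alpha_j)\ge0$ for $k\in I_+$, and $\sum_{I_+}(\bar\lambda_j-b)=\sum a_j$.

**(L)** $\lambda_i(x)\le b_x$ on $I_-$. Moreover $\sum_{j\le k}(\alpha_j-\bar\lambda_j)\ge0$ for $k\in I_-$, and $\sum_{I_-}(\alpha_j-\bar\lambda_j)=0$ with absolute convergence.

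**Theorem B.** *Let $S\ge0$ be SP, and let $\alpha$ be a countable family of positive numbers. The condition $\alpha\prec\sigma$ is necessary for $\alpha\in\mathcal N(S)$. It is sufficient if $b=0$.*

*If $\alpha\prec\sigma$ and $b>0$, then $\alpha\in\mathcal N(S)$ if and only if the relevant condition below holds.*

**(i) Case $\delta>0$ and $\delta+K=\infty$.** *We have $m_+\le z$ a.e. on $X_+$.*

**(ii) Case $\delta+K<\infty$.** *One of the following holds:*

- *(a) Some lower list satisfies $\Gamma_k\ge0$ for all $k$ and $0<\gamma\le\delta$, with $\gamma=\delta$ if $\sum a_j<\infty$, and $m_++m_-\le z$ a.e. on $X_+$.*
- *(b) $S$ has a list on $I_+\cup I_0\cup I_-$ satisfying (U) and (L).*

**(iii) Case $\delta=0$ and $K=\infty$.** *There are positive SP operators with $S=S_++S_-$, $S_+S_-=0$ and $S_-(x)\le b_x$, such that:*

- *$S_+$ has a list on $I_+\cup I_0$ satisfying (U);*
- *either $\|S_-(x)\|_{\rm ess}=b_x$ a.e., or $\alpha|_{I_-}\in\mathcal N(S_-)$.*

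The criterion is not a finite set of inequalities, for two reasons.

First, (ii) quantifies over measurable arrangements of the eigenvalues. Example 2 shows that linear inequalities in $\alpha$ cannot replace this.

Second, the last alternative in (iii) is recursive, as in the single-operator theory [6]. It is needed only when $S_-$ has strictly smaller $b$. One can iterate it, removing at limit stages all the pieces split off so far, and the process stops at a countable ordinal. The iterated criterion is still exact, since a realizing family restricts to the pieces and realizations of the pieces can be concatenated.

### Tight frames and optimal designs

For an SI space $V\ne0$, put $p_j=|\{x:d(x)\ge j\}|$.

**Corollary C.** *An arbitrary SI space $V$ has a Parseval frame of translates with $\|f_i\|^2=\alpha_i$ if and only if $\alpha\prec(p_j)$.*

In particular, Kadison's integer obstruction [10] disappears.

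Now fix a countable family $\alpha$ of positive numbers. Let $\mathfrak B$ be the set of families in $V$ with $\|f_i\|^2=\alpha_i$ whose translates form a Bessel sequence. For continuous convex $\varphi:[0,\infty)\to[0,\infty)$, the potential of [1] is
$$\mathcal P_\varphi(F)=\int_X\operatorname{tr}\varphi\big(S_F(x)|_{V(x)}\big)\,dx\in[0,\infty].$$

Let $A_k$ be the supremum of the sums of at most $k$ terms of $\alpha$, and let $P_k=p_1+\dots+p_k$. Denote their limits by $A$ and $P$. If $\sup_k A_k/P_k<\infty$, let $\Psi$ be the least concave majorant of the points $(P_k,A_k)$, $k\ge0$, as in isotonic regression. For $p_j>0$, let $\kappa_j$ be its slope on $(P_{j-1},P_j)$.

**Theorem D.** *The set $\mathfrak B$ is nonempty if and only if $\sup_k A_k/P_k<\infty$. In that case:*

1. *If $A<\infty$, some $F^0\in\mathfrak B$ has fibre eigenvalues $(\kappa_j)_{j\le d(x)}$, and it minimizes every $\mathcal P_\varphi$. If $\varphi$ is strictly convex and the minimum is finite, every minimizer has these eigenvalues.*
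2. *If $A=\infty$, then for each $t\ge0$ one family $F^t\in\mathfrak B$ minimizes every $\mathcal P_\varphi$ with $\varphi(t)=0$. The minimum is $\sum_jp_j\varphi(\max(\kappa_j,t))$. If $\varphi$ has no zero, then $\mathcal P_\varphi\equiv\infty$.*

## 3. Tools

We use Ky Fan's maximum principle and the following published results.

- **(KW)** Let $a\prec u$ be nonincreasing nonnegative sequences, both of the same finite length or both tending to $0$. Then $a_i=\sum_j|U_{ij}|^2u_j$ for some unitary $U$. This is Horn's theorem together with [11, Theorems 3.9 and 5.3].
- **(MT)** Let $T$ be self-adjoint, and let $r<s$ be the extreme points of its essential spectrum. If $d_i\in(r,s)$ and $\sum\min(d_i-r,s-d_i)=\infty$, then $(d_i)$ is the diagonal of $T$ in some orthonormal basis [13].
- **(Ka)** Let $Q$ be a projection on $\ell^2(I)$ and $\Pi$ a coordinate projection. If $\operatorname{tr}\Pi Q$ and $\operatorname{tr}\Pi^\perp Q^\perp$ are finite, their difference is an integer [10]. Such traces always mean sums of diagonal entries.
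- **(Ly)** Given a measurable $0\le q\le1$ and finitely many $g_s\in L^1(X)$, there is $Y\subset\{q>0\}$ with $\int_Yg_s=\int qg_s$ for all $s$. This is Lyapunov's theorem; see [9].
- **(Sel)** If $Z$ is Polish and a Borel subset of $X\times Z$ has a.e. nonempty sections, it has a Lebesgue measurable selection [12, 18.1 and 21.10].

**Proof of Theorem A.** Choose Borel versions of the data. The conditions $\|y_i\|^2=\alpha_i(x)$ and $\sum_i|\langle h,y_i\rangle|^2=\langle S(x)h,h\rangle$, for $h$ in a countable dense $\mathbb Q[i]$-subspace of $H$, define a Borel subset of $X\times H^I$. Apply (Sel).

In the compact case, necessity follows from Ky Fan's inequality and the trace. For sufficiency take $y_i=\sum_jU_{ij}\sqrt{\lambda_j(x)}\,w_j$, with eigenvectors $w_j$ and $U$ given by (KW). ∎

All later pointwise choices are made measurable in the same way. Theorem A also gives
$$\bar\lambda\in\mathcal N(S)\quad\text{for every list }\lambda\text{ of }S.\tag{1}$$

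Write $\beta\rightsquigarrow\alpha$ if $\alpha$ arises from $\beta$ by finitely many steps $\beta\mapsto(\sum_j|U_{ij}|^2\beta_j)_i$ with $U$ unitary. This relation is preserved by adding a constant to both families.

**Lemma 1.** *If $\beta\in\mathcal N(S)$ and $\beta\rightsquigarrow\alpha$, then $\alpha\in\mathcal N(S)$.*

*Proof.* Let $(f_j)$ realize $\beta$. By (Ly) with $q=\frac12$, we can successively multiply each $f_j$ by a $\pm1$-valued function that makes it orthogonal in $L^2$ to its predecessors. This changes neither the norms nor $S$. The family $\sum_jU_{ij}f_j$ then has frame operator $S$ and squared norms $\sum_j|U_{ij}|^2\beta_j$. ∎

**Lemma 2.** *Let $\alpha,\beta$ be bounded nonnegative families on a countable linearly ordered set, with $\alpha$ nonincreasing. Let $h_i$ lie between $0$ and $\beta_i-\alpha_i$. Assume that:*

- *$\sum_{i\le k}|h_i|<\infty$ and $\sum_{i\le k}h_i\ge0$ for each $k$;*
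- *$\sum h_i^+=\sum h_i^-\in[0,\infty]$;*
- *$\alpha_i$ is not a cluster value of $\alpha$ when $h_i\ne0$.*

*Then $\beta\rightsquigarrow\beta-h$.*

*Proof.* Lay out open intervals of lengths $h_i^+$ in order along $[0,\infty)$. Do the same for the lengths $h_j^-$. Let $w_{ij}$ be the length of the overlap of the $i$th interval of the first family with the $j$th interval of the second. Then $\sum_jw_{ij}=h_i^+$ and $\sum_iw_{ij}=h_j^-$. By the partial sum condition, $w_{ij}>0$ implies $i<j$, and so $\alpha_i\ge\alpha_j$.

The graph of overlaps is a forest. Indeed, in any finite subgraph an interval with leftmost right endpoint has at most one neighbour.

Root each tree. We transfer $w_{ij}$ from $i$ to $j$ in two rounds. The first uses the disjoint stars formed by the vertices of even depth and their children. The second uses the vertices of odd depth and their children. It therefore suffices to implement one star by a unitary.

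Let $B$ be the diagonal operator of the current values, with centre $e_0$ and leaves $e_1,e_2,\dots$. Put $\xi_0=e_0$ and
$$\xi_n=\cos t_n\,\xi_{n-1}+\sin t_n\,e_n,\qquad e_n'=-\sin t_n\,\xi_{n-1}+\cos t_n\,e_n,$$
with $t_n\in[0,\pi/2]$. Since $\langle B\xi_{n-1},e_n\rangle=0$, the required amount $w_n$ is transferred when
$$\sin^2t_n=\frac{w_n}{|\langle B\xi_{n-1},\xi_{n-1}\rangle-\langle Be_n,e_n\rangle|}.$$
The denominator is at least $|\alpha_0-\alpha_n|+2w_n$, so this choice is possible. The cluster hypothesis and $\sum w_n<\infty$ give $\sum\sin^2t_n<\infty$.

Hence $\xi_n$ converges in norm. Its limit and the $e_n'$ form an orthonormal basis with the required diagonal. ∎

We record a consequence. Suppose $\alpha_1\ge\alpha_2\ge\dots>b$ and $\alpha_j\to b$, and that $\sum_{j\le k}(\beta_j-\alpha_j)\ge0$ for all $k$. Then
$$\beta\rightsquigarrow\beta'\quad\text{for some }\beta'\text{ with }\alpha\le\beta'\le\max(\alpha,\beta).\tag{2}$$
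To see this, take $h^-=(\beta-\alpha)^-$, and let $h^+$ be $(\beta-\alpha)^+$ cut off when its cumulative sum reaches $\sum h_j^-$.

**Lemma 3.** *Consider $\alpha$ on $I_+\cup I_-$ with $K<\infty$, or on $I_+$ alone. Let $\beta\ge0$ be bounded on the same set. Suppose that $g=\sum_{I_-}(\alpha_j-\beta_j)$ converges absolutely (with $g=0$ if $I_-$ is omitted), and that*
$$W_k:=\sum_{j\le k}(\beta_j-\alpha_j)\ge0\quad(k\in I_+),\qquad \sum_{j\le k}(\alpha_j-\beta_j)\ge0\quad(k\in I_-).$$
*Then $\beta\rightsquigarrow\alpha$ in each of the following cases:*

1. *$\sum_{I_+}(\beta_j-\alpha_j)=g$, with absolute convergence;*
2. *$\sum a_j=\infty$, $\beta_j\to b$ along $I_+$, and $\liminf W_k\ge g$.*

*Proof.* Order the indices as $I_+$ followed by $I_-$ reversed. Note that $\beta_j=0$ wherever $\alpha_j=0$. In case 1, apply Lemma 2 with $h=\beta-\alpha$.

In case 2, put $W_0=0$ and $M_k=\min(g,\inf_{l\ge k}W_l)$. If $M_k>M_{k-1}$, then $M_{k-1}=W_{k-1}$, so $M_k-M_{k-1}\le\beta_k-\alpha_k$. Also $M_k\uparrow g$. Apply Lemma 2 with $h_k=M_k-M_{k-1}$ on $I_+$ and $h=\beta-\alpha$ on $I_-$.

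The values on $I_-$ are now correct, and the partial sums on $I_+$ become $W_k-M_k\ge0$. By (2) we reach $\beta'\ge\alpha$ with $\beta'_j\to b$. The decreasing rearrangement of $\beta'-b$ majorizes $a$, both sums being infinite. Apply (KW). ∎

**Lemma 4.** *Let $y,y'$ be nonnegative families tending to $0$, with $y-y'\in\ell^1$. Let $Y_k,Y_k'$ be the sums of their $k$ largest terms. Then $|Y_k'-Y_k|\le\|y'-y\|_1$ and $Y_k'-Y_k\to\sum(y_i'-y_i)$.*

*Proof.* The bound is clear. Choose a finite set $B$ with $\sum_{i\notin B}|y_i'-y_i|<\varepsilon$. Adjoining $B$ to the indices of the $k$ largest terms of $y$ gives
$$Y'_{k+|B|}\ge Y_k+\sum(y_i'-y_i)-\varepsilon.$$
Now use $Y'_{k+|B|}-Y_k'\to0$ and symmetry. ∎

## 4. Necessity in Theorem B

### 4.1. The spectrum above $b_x$

Let $F$ realize $\alpha$, and let $G=G(x)$ be the Gram matrix of $(f_i(x))$ on $\ell^2(I)$. Apart from kernels, it is unitarily equivalent to $S(x)$. Put $R=(G-b_x)_+$ and $D=(b_x-G)_+$, and define
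$$\rho_i=\int R_{ii},\qquad\eta_i=\int D_{ii},\qquad\mu_i=\min(\rho_i,\eta_i),\qquad\omega=\sum_i\mu_i.$$
Since $\alpha_i=b+\rho_i-\eta_i$, we have
$$\rho_i=(\alpha_i-b)_++\mu_i,\qquad\eta_i=(b-\alpha_i)_++\mu_i.\tag{3}$$
By Ky Fan's inequality, any $k$ of the $\rho_i$ sum to at most $\bar u_1+\dots+\bar u_k$. Also $\sum\alpha_i=\int\operatorname{tr}S(x)\,dx=\sum\sigma_j$. Hence $\alpha\prec\sigma$.

Assume $b>0$ from now on. For finite $B$, apply Lemma 4 to $y=(\alpha-b)_+$ and $y'=y+\mu1_B\le\rho$. This gives $\sum_B\mu_i\le\delta$. Summing (3) gives $\sum\bar u_j=\sum a_j+\omega$. Therefore
$$\omega\le\delta,\quad\text{with equality if }\textstyle\sum a_j<\infty.\tag{4}$$

Suppose $\delta>0$, and let $\Pi$ project onto the coordinates $1,\dots,k_+$ of $I_+$. The equality $\Delta_{k_+}=0$ forces $D\Pi=0$ and $\operatorname{tr}\Pi R=\sum_{j\le k_+}u_j$ a.e. If $m_+(x)>0$, this sum is $\operatorname{tr}R$, so $R=\Pi R\Pi$, and $R$ has rank $k_+-m_+(x)$. Thus
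$$\dim\big(\ker(G-b_x)\cap\operatorname{ran}\Pi\big)\ge m_+(x).\tag{5}$$
This proves necessity in (i).

### 4.2. The spectrum below $b_x$

**Lemma 5.** *Let $0\le T\le1$, let $\Pi$ be a coordinate projection with $\operatorname{tr}\Pi T+\operatorname{tr}\Pi^\perp(1-T)<\infty$, and let $n\in\mathbb Z$. Then $T$ is diagonalizable. Its eigenvalues in $(0,1)$, padded with $0$'s and $1$'s, have a unique nondecreasing arrangement $(\ell_j)_{j\in\mathbb Z}$ such that*
$$g:=\operatorname{tr}\Pi T-\sum_{j\le n}\ell_j=\operatorname{tr}\Pi^\perp(1-T)-\sum_{j>n}(1-\ell_j),\tag{6}$$
*with convergent series. If $\theta=\operatorname{tr}\Pi1_{\{1\}}(T)$, then*
$$g\ge\int_{n-\theta}^n(1-\ell_{\lceil s\rceil})\,ds\ge0.\tag{7}$$

*Proof.* For $t\in[0,1]$, let $\psi_t(s)=\min((1-t)s,t(1-s))$. We have $\psi_t(T)\le(1-t)(T-1_{\{1\}}(T))$ and $\psi_t(T)\le t(1-T)$. Hence
$$\operatorname{tr}\psi_t(T)\le(1-t)(\operatorname{tr}\Pi T-\theta)+t\operatorname{tr}\Pi^\perp(1-T).\tag{8}$$
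Taking $t=\frac12$ shows that $T-Q$ is trace class, where $Q=1_{(1/2,1]}(T)$. So $T$ is diagonalizable, and an arrangement with convergent series exists and is unique up to shift. Moreover,
$$\operatorname{tr}\Pi T-\operatorname{tr}\Pi^\perp(1-T)=\operatorname{tr}(T-Q)+\big(\operatorname{tr}\Pi Q-\operatorname{tr}\Pi^\perp Q^\perp\big).$$
The bracket is an integer by (Ka), since $Q\le2T$ and $Q^\perp\le2(1-T)$.

The number $\sum_{j\le n}\ell_j-\sum_{j>n}(1-\ell_j)$ equals $\operatorname{tr}(T-Q)$ when $\ell_n\le\frac12<\ell_{n+1}$, and each shift changes it by $1$. So exactly one shift satisfies (6).

Take $m=\lfloor n-\theta\rfloor$ and $t=\ell_{m+1}$. The left side of (8) is then $(1-t)\sum_{j\le m}\ell_j+t\sum_{j>m}(1-\ell_j)$. Substituting (6) gives
$$g\ge\sum_{m<j\le n}(1-\ell_j)-(1-t)(n-\theta-m),$$
which is (7). ∎

Suppose $\delta+K<\infty$, and put $T=b_x-D=G-R$. For $n\in I_-$, let $\Pi_n$ project onto $\{j\le n\}\subset I_-$. By (3),
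$$\int\operatorname{tr}\Pi_nT=\sum_{j\le n}(c_j-\mu_j),\qquad\int\operatorname{tr}\Pi_n^\perp D=\sum_{j>n}(b-c_j)+\omega-\sum_{j\le n}\mu_j.$$
Both are finite. Apply Lemma 5 to $T/b_x$ on $X_+$ and scale back. This gives a lower list $\ell$ and functions $g_n\ge0$, all set to zero off $X_+$.

The list does not depend on $n$, because passing to $n+1$ changes both sides of (6) by the same amount. Integrating (6) gives
$$\Gamma_n=\bar g_n+\sum_{j\le n}\mu_j\ge0,\qquad\gamma=\omega.\tag{9}$$
For $k>n_-$ we have $\Gamma_k\ge\Gamma_{n_-}\ge0$.

Suppose $\omega>0$. If $n=k_-$ is finite, then (9) gives $R\Pi_n=0$ and $g_n=0$ a.e. If also $m_-(x)>0$, then $\ell_j(x)=b_x$ for $j\ge n$, so (6) gives $D\Pi_n^\perp=0$.

Thus $\Pi_n$ reduces $G$. The restriction of $G$ to its range is at most $b_x$, has trace $\sum_{j\le n}\ell_j(x)$, and carries all the eigenvalues in $(0,b_x)$. It therefore has the eigenvalue $b_x$ with multiplicity $m_-(x)$. Together with (4), (5) and (9), this proves (ii)(a).

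### 4.3. The case $\omega=0$

By (4), this covers (iii) and the rest of (ii). By (3), $R$ is supported on $I_+$ and $D$ on $I_-$. So
$$G=(b_x+R)\oplus b_x\oplus(b_x-D).$$
Let $S_+$ and $S_-$ be the frame operators of the subfamilies indexed by $I_+\cup I_0$ and by $I_-$. Then $S_+S_-=0$, $S_-(x)\le b_x$ and $\alpha|_{I_-}\in\mathcal N(S_-)$.

It remains to list the eigenvalues of the first block so that (U) holds and, if $K<\infty$, those of the third block so that (L) holds.

Start with $(b_x+u_j(x))_{j\in I_+}$ and $(\ell_j(x))_{j\in I_-}$ respectively. By (3) and (9), these satisfy the numerical conditions in (U) and (L). They list all the nonzero eigenvalues other than $b_x$ correctly. They also give $b_x$ the correct multiplicity in two situations:

- The index set is bounded above. For the first block, count dimensions. For the third, (6) and (7) give $g_{n_-}=0$, so the traces agree.
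- The sequence is infinite and eventually equal to $b_x$. Then the block has infinite trace and its other eigenvalues are summable, so $b_x$ has infinite multiplicity.

Fix one of the two blocks, and let $Y\subset X_+$ be the remaining set. On $Y$ we must insert $y(x)\le\infty$ copies of $b_x$, where $y(x)$ is the multiplicity of $b_x$ in that block.

**The cost of insertion.** Put $v_j=u_j$ or $v_j=b_x-\ell_j$ respectively, and let
$$C_n(\theta)=\int_{n-\theta}^nv_{\lceil s\rceil}\,ds.$$
We insert the copies at positive positions, shifting later terms. If $r$ copies occupy positions $\le n$, the $n$th partial sum at $x$ moves in the unfavourable direction by $C_n(r)$.

Let $\theta_n(x)$ be the sum of the diagonal entries with index $\le n$ of the projection onto the $b_x$-eigenspace of the block. Then $\theta_n\uparrow y$.

The $n$th inequality in (U) or (L) holds with slack at least $\int_YC_n(\theta_n)$. For (L), this follows from (7) and (9). For (U), expanding in eigenvectors gives $\sum_{i\le n}R_{ii}=\sum_ju_jq_j$, where $0\le q_j\le1$ and $\sum q_j=n-\theta_n$. This is at most $\sum_{j\le n}u_j-C_n(\theta_n)$.

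**Rounding.** Put $\chi(\theta)=\min(1,y-\theta)$ where $y<\infty$, and $\chi=0$ elsewhere. Choose $1\le n_1<n_2<\cdots$ with $\int_Y\chi(\theta_{n_s})\le2^{-s}$.

The functions $\chi$ and $C_n$ are affine between consecutive integers, with bounded slopes. Apply (Ly) with $q$ the fractional part of $\theta_{n_s}$. It rounds $\theta_{n_s}(x)$ up or down to an integer $r_s(x)$, without changing $\int_Y\chi$ or any of the $\int_YC_n$ with $n_s\le n<n_{s+1}$. By Borel–Cantelli, $r_s\to y$ a.e. on $Y$.

Set $r(n)=r_s$ for $n_s\le n<n_{s+1}$, and $r(n)=0$ for $n<n_1$. Then
$$\int_YC_n(r(n))\le\int_YC_n(\theta_n).$$
For each integer $l$ with $1\le l\le y(x)$, insert the $l$th copy at the first position $p\ge1$, at least two places after the preceding copy, such that $r(n)\ge l$ for all $n\ge p$.

Every eigenvalue is now listed, and at most $r(n)$ copies occupy positions $\le n$. So the partial sum inequalities survive. The total sums of deviations from $b_x$ are unchanged. This completes the proof of necessity. ∎

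## 5. Sufficiency in Theorem B

If $b=0$, then $(u_j)$ is a list, and (1), (KW) and Lemma 1 apply. Assume $b>0$.

Condition (ii)(b) suffices by (1) and Lemmas 1 and 3. Here $\bar\lambda_j\to b$ along an infinite $I_+$, by compactness of $(S(x)-b_x)_+$ and dominated convergence.

In (iii), the same argument gives $\alpha|_{I_+\cup I_0}\in\mathcal N(S_+)$. The next lemma completes that case.

**Lemma 6.** *Let $S'\ge0$ be SP with $\|S'(x)\|_{\rm ess}=b_x$ a.e. If $0<\alpha_i<b$ and $\sum\min(\alpha_i,b-\alpha_i)=\infty$, then $\alpha\in\mathcal N(S')$.*

*Proof.* Let $(g_j)$ be any sequence with frame operator $1_{X\setminus X_+}S'$. Choose disjoint nonempty finite sets $B_j$ with $\sum_{B_j}\alpha_i\ge2\|g_j\|^2$. Replace $g_j$ by its multiples $(\alpha_i/\sum_{l\in B_j}\alpha_l)^{1/2}g_j$, $i\in B_j$. This realizes, off $X_+$, a family $\beta$ with $0\le\beta_i\le\alpha_i/2$.

For $x\in X_+$, (MT) shows that $((\alpha_i-\beta_i)b_x/b)_i$ is the diagonal of $S'(x)\oplus0$ in an orthonormal basis of $H\oplus H$. The square root of this operator maps that basis to vectors in $H$ with these squared norms and frame operator $S'(x)$. Apply Theorem A and add the two families. ∎

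### 5.1. Case (i)

Since $m_+\le z$, we can split off from $S$ an orthogonal summand with list $(b_x+u_j)_{j\le k_+}$. By (1), (KW) and Lemma 1, it realizes $\alpha_1,\dots,\alpha_{k_+}$. So we may assume $\inf_{k\ge1}\Delta_k>0$.

**Reduction to $K=\infty$.** Suppose $K<\infty$, so that $\Delta_k\to\infty$. Choose $t_s\downarrow0$ with $t_s<b/2$, $\sum t_s=\infty$ and $t_1+\dots+t_k\le\Delta_k/2$ for all $k$. Choose disjoint pairs with $\alpha_{i_s}\ge\alpha_{j_s}>b/2$ whose distances to $b$ are summable. Make the replacements
$$(\alpha_{i_s},\alpha_{j_s})\mapsto(\alpha_{i_s}+t_s,\ \alpha_{j_s}-t_s).\tag{10}$$
The new family $\alpha'$ has $K'=\infty$ and $\Delta_k'\ge\Delta_k/2$. A direct sum of plane rotations gives $\alpha'\rightsquigarrow\alpha$. So we may assume $K=\infty$.

**Construction.** Let $2\varepsilon=\inf_{k\ge1}\Delta_k$. For each $x$ we choose vectors $g_j(x)$, $j\in\mathbb N$, with frame operator $S_1(x)\le S(x)$, such that
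$$\|S(x)-S_1(x)\|_{\rm ess}=b_x,\qquad\sum_{j\le k}\|g_j(x)\|^2\ge\sum_{j\le k}(b_x+u_j(x))-\varepsilon\quad\text{for all }k.$$
Eigenvectors below are scaled by the square roots of their eigenvalues.

- Off $X_+$, take all the eigenvectors.
- If $x\in X_+$ and all $u_j(x)>0$, take the eigenvectors for $b_x+u_j(x)$, omitting an infinite and co-infinite subsequence on which $\sum u_j(x)<\varepsilon$.
- Otherwise, first take the finitely many eigenvectors with eigenvalue above $b_x$. Their complement contains mutually orthogonal nonzero reducing subspaces $H_s$ on which $S(x)\ge b_x-\varepsilon2^{-s}$. For each even $s$, add one vector of $H_s$ with squared norm $(b_x-\varepsilon2^{-s})_+$.

The conditions are Borel, so (Sel) makes this choice measurable.

Adjoin infinitely many copies of $b$ to $\alpha|_{I_+\cup I_0}$. Increase all the terms by positive amounts of total $\varepsilon$, and sort them as $d_1\ge d_2\ge\dots>b$. Then $\sum_{j\le k}d_j\le\sum_{j\le k}\|g_j\|^2$ for all $k$. By (2) and Lemma 1, $\mathcal N(S_1)$ contains a sequence that dominates $(d_j)$ termwise.

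Shrinking and discarding generators now realizes $\alpha|_{I_+\cup I_0}$ with a frame operator $S_2\le S_1$. Finally, apply Lemma 6 to $S-S_2$ and $\alpha|_{I_-}$. ∎

### 5.2. Case (ii)(a)

Fix an integer $k_0$ with $k_-\le k_0\le n_-$. Put
$$\varepsilon_0=\min\Big(\inf_{k>k_+}\Delta_k,\ \inf_{k>k_0}\Gamma_k\Big)>0.$$

**Step 1: reduction to $I_+=\mathbb N$, $I_0=\emptyset$, $I_-=\mathbb Z$.** Choose an infinite set of indices that contains $I_0$ and on which $\sum|\alpha_i-b|<\varepsilon$. Split it into pairs with $\alpha_{i_s}\ge\alpha_{j_s}$, and apply (10) with
$$t_s=|\alpha_{i_s}-b|+|\alpha_{j_s}-b|+\varepsilon2^{-s}.$$
The resulting $\alpha'$ has the required form. It satisfies $\alpha'\rightsquigarrow\alpha$ and $\|\alpha'-\alpha\|_1\le4\varepsilon$.

For small $\varepsilon$, the terms $a_j$ with $j\le k_+$ and $c_j$ with $j\le k_0$ are unchanged. Apply Lemma 4 to $(\alpha-b)_+$, and to $(b-\alpha)_+$ off the set $\{j\le k_0\}\subset I_-$. It shows that the other $\Delta_k$ and $\Gamma_k$ change by at most $4\varepsilon<\varepsilon_0$. Since $\sum(\alpha_i'-\alpha_i)=0$, it also shows that $\delta$ and $\gamma$ change by the same amount.

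So $\alpha'$ satisfies (a) with the same $\ell$ and $k_\pm$. Replace $\alpha$ by $\alpha'$ and recompute $\varepsilon_0$.

**Step 2: constructing a list.** Put $\tilde\lambda_j=b_x+u_j$ on $I_+$, and $\tilde\lambda_j=\ell_j$ on $I_-$. This is a list except for the multiplicity of $b_x$ on $X_+$, which we now correct.

Choose $M\subset\{j\in I_+:j>k_+\}\cup\{j\in I_-:j>k_0\}$, infinite in both parts, with
$$\sum_{i\in M}\int|\tilde\lambda_i-b_x|<\varepsilon_0/2.$$
For $k_-<j\le k_0$, put $\tau_j=2^{j-k_0-1}\min_{j\le k\le k_0}\Gamma_k>0$. Then $\sum_{k_-<j\le k}\tau_j\le\Gamma_k$ for $k\le k_0$.

Fix $x\in X_+$. Call a position $i$ *vacant* if $i\in M$ or $\tilde\lambda_i(x)=b_x$. Form a *pool* consisting of the values $\tilde\lambda_i(x)\ne b_x$ with $i\in M$, together with $z(x)$ copies of $b_x$.

The pool is infinite, because $b_x$ lies in the essential spectrum and both halves of $\tilde\lambda$ are monotone. Its deviations from $b_x$ are summable. Distribute it bijectively over the vacant positions as follows.

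1. Vacant positions $j\le k_+$ in $I_+$ and $j\le k_-$ in $I_-$ receive $b_x$. This is possible since $m_++m_-\le z$.
2. Vacant positions $k_-<j\le k_0$ in $I_-$ receive a value within $\tau_j$ of $b_x$.
3. The first two rules concern finitely many positions. Assign the rest of the pool to the remaining vacant positions by any bijection.

Off $X_+$, keep $\tilde\lambda$. We obtain a list $\lambda$ with
$$\sum_i(\lambda_i-\tilde\lambda_i)=0\ \text{a.e.},\qquad\sum_i\int|\lambda_i-\tilde\lambda_i|<\varepsilon_0.$$

By the choice of $\varepsilon_0$ and $\tau_j$, the family $\beta=\bar\lambda$ satisfies the partial sum inequalities of Lemma 3. Since the total error is zero, $\liminf W_k-g=\delta-\gamma$. So case 1 of that lemma applies if $\sum a_j<\infty$, and case 2 applies otherwise. By (1) and Lemma 1, $\alpha\in\mathcal N(S)$. This completes the proof of Theorem B. ∎

## 6. Parseval frames and two examples

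**Proof of Corollary C.** Let $S$ be the projection onto $V$. Then $X_+=\{d=\infty\}$, $b_x=1_{X_+}(x)$ and $\sigma_j=p_j$. Also $z=\infty$ on $X_+$. Necessity, the case $b=0$, and case (i) are immediate.

If $\delta=0$, take $\lambda_j=1_{\{d\ge j\}}$ on $I_+$ and $\lambda_i=1_{X_+}$ on $I_0$. These satisfy (U). They exhaust $V(x)$ off $X_+$, since $\bar u_j=0$ for $j>|I_+|$. On $X_+$, the corresponding subspace can be chosen with infinite-dimensional complement in $V(x)$. This settles case (iii).

In case (ii), take $\ell_j=0$ for $j<m$, $\ell_m=1_Y$, and $\ell_j=1_{X_+}$ for $j>m$. As $m\in\mathbb Z$ and $Y\subset X_+$ vary, $\gamma$ takes every real value. Choose them so that $\gamma=\delta$. Clearly $\Gamma_k\ge0$ for $k<m$. For $k\ge m$, we have $\Gamma_k=\gamma+\sum_{j>k}(b-c_j)\ge0$.

If $\delta>0$, this gives (a). If $\delta=0$, then $\ell|_{I_-}$ satisfies (L). Together with the $\lambda_i$ above it has infinitely many ones on $X_+$, since $\alpha$ clusters at $b$. This gives (b). ∎

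**Example 1 (the kernel problem).** Let $S(x)\equiv1+R$, where $R$ is positive and trace class, with eigenvalues $u_j>0$ and a one-dimensional kernel. Let $\alpha_j=1+a_j$, with $a_j>0$ and $a\prec u$. Then $\delta=K=0$.

Suppose a list puts the eigenvalue $1$ at position $J(x)$ of $I_+$. The best choice puts the other eigenvalues in decreasing order. Condition (U) then reads $|\{J\le k\}|\,u_k\le\Delta_k$. Since $J$ may have any distribution on $\mathbb N$,
$$\alpha\in\mathcal N(S)\iff\liminf_k\Delta_k/u_k\ge1.$$
For $a$ to be a diagonal of the single operator $R$, an additional summability condition is needed [7, Theorem 1.3].

**Example 2 ($\mathcal N(S)$ need not be convex).** Let $(h_j)_{j\ge1}$ enumerate the functions $\pm\cos2\pi\langle\xi,x\rangle$ and $\pm\sin2\pi\langle\xi,x\rangle$, for $\xi\in\mathbb Z^N\setminus\{0\}$. Put $v_j=4^{-j}(1+h_j/2)$, which decreases in $j$. Let $S(x)=\operatorname{diag}(1-v_j(x))$, an invertible operator.

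By (1), both $(1-4^{-j})_{j\ge1}$ and $(1-4^{1-j})_{j\ge1}$ lie in $\mathcal N(S)$. Suppose their midpoint $\alpha_j=1-\frac52\,4^{-j}$ is realized, with Gram matrix $G$. Put $m(x)=\dim\ker G(x)$.

The trace of $1-G$ gives $\bar m=\frac12$. Ky Fan's inequality for $1-G$ gives
$$\sum_{j>k}(1-\alpha_j)\ge\sum_{j>k}4^{-j}+\int mv_k,$$
which simplifies to $\int mh_k\le0$ for every $k$. So all the nonconstant Fourier coefficients of $m$ vanish, and $m\equiv\frac12$. This is impossible, since $m$ is integer valued.

## 7. Proof of Theorem D

**Lower bound.** Let $F\in\mathfrak B$ and $s\ge0$. Compress $S_F(x)-s$ to the span of at most $k$ of the vectors $f_i(x)$. This span has dimension at most $\min(k,d(x))$, and that function has integral $P_k$. Hence
$$\int\operatorname{tr}(S_F(x)-s)_+\,dx\ge\sup_k(A_k-sP_k).$$
Taking $s=\|S_F\|$ shows that $\sup A_k/P_k<\infty$. The points $(P_k,A_k)$ and the function $\Psi$ have the same affine majorants. Therefore
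$$\int\operatorname{tr}(S_F(x)-s)_+\,dx\ge\sum_jp_j(\kappa_j-s)_+.\tag{11}$$

**Construction.** Assume $\sup A_k/P_k<\infty$. Then $\sum p_j\kappa_j=A$, and $A=\infty$ implies $P=\infty$. Take $t=0$ if $A<\infty$. Divide $\{j:p_j>0\}$ into maximal blocks on which $\max(\kappa_j,t)$ is constant.

If a block ends at $k$ and another follows, then $\Psi$ has a corner at $P_k$. So $\Psi(P_k)=A_k$, and
$$A_k-A_{k-1}\ge p_k\kappa_k>p_{k+1}\kappa_{k+1}\ge A_{k+1}-A_k.\tag{12}$$
In particular, the $k$ largest terms of $\alpha$ exist. Assign to such a block $(r,k]$ the terms of ranks $r+1,\dots,k$. Assign all the remaining terms to the last block, if there is one.

Let a block start at $r+1$ and have value $c$. Any $l$ of its terms sum to at most $A_{r+l}-A_r\le c(P_{r+l}-P_r)$. Their total is $c\sum_{j\in\text{block}}p_j$.

Let $(e_j(x))_{j\le d(x)}$ be a measurable orthonormal basis of $V(x)$. By Corollary C, the terms of the block are the squared norms of a $c$-tight system for the SI space spanned by the $e_j$ in that block. If $c=0$, the block has no terms. Let $F^t$ be the union of these systems.

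If there is no last block, some terms may remain unassigned. This can happen only when $A=\infty$. By (12), each such term satisfies $0<\alpha_i\le p_\infty\kappa_\infty$, where $p_\infty=\lim p_j$ and $\kappa_\infty=\lim\kappa_j$. For each one, choose $Y_i\subset\{d=\infty\}$ with $|Y_i|=\alpha_i/\kappa_\infty$. Before numbering the $e_j(x)$, reserve one basis vector $e_i'(x)$ for $x\in Y_i$, leaving infinitely many. Add the generators $\sqrt{\kappa_\infty}\,1_{Y_i}e_i'$.

In all cases $F^t\in\mathfrak B$ and
$$\mathcal P_\varphi(F^t)=\sum_jp_j\varphi(\max(\kappa_j,t)).$$
The reserved vectors contribute only if $\varphi(\kappa_\infty)>0$, and then the sum is already infinite.

**Optimality when $P=\infty$.** If $\varphi(t)=0$, there is a positive measure $\nu$ such that
$$\varphi(y)\ge\varphi(\max(y,t))=\int_{[t,\infty)}(y-s)_+\,d\nu(s).$$
Integrating (11) against $\nu$ shows that $F^t$ is a minimizer.

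If $\varphi$ has no zero, every potential is infinite, because $S_F$ is bounded. The same holds if $A<\infty$ and $\varphi(0)>0$, because the integrated number of eigenvalues above $\varepsilon$ is at most $A/\varepsilon$.

**Optimality when $P<\infty$.** Let $\Lambda(s)\ge0$ be the difference of the two sides of (11). Every $F\in\mathfrak B$ has integrated trace $A$. Taylor's formula at a positive point, together with $(s-y)_+=(y-s)_++s-y$, therefore gives
$$\mathcal P_\varphi(F)-\mathcal P_\varphi(F^0)=\int_{(0,\infty)}\Lambda(s)\,\varphi''(ds)\ge0.\tag{13}$$

**Uniqueness.** Let $A<\infty$, and suppose the minimum is finite. Then (13) also holds for $P=\infty$, since in that case $\varphi(0)=0$. If $\varphi$ is strictly convex and $F$ is a minimizer, the continuous function $\Lambda$ vanishes identically.

Let $\lambda_j(x)$ be the eigenvalues of $S_F(x)$ in decreasing order. Taking $s=\kappa_1$ gives $\lambda_1\le\kappa_1$. If $\kappa_{k+1}<s<\kappa_k$, Ky Fan's inequality gives
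$$\int\sum_j(\lambda_j-s)_+=A_k-sP_k\le\int\sum_{j\le k}(\lambda_j-s)_+.$$
Hence $\lambda_{k+1}\le s$, and so $\lambda_{k+1}\le\kappa_{k+1}$ a.e. It follows that $\lambda_j(x)\le\kappa_j$ for all $j\le d(x)$. Both sides have integrated sum $A$, so equality holds a.e. ∎
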